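\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\p}{\partial}

\begin{document}

\title[Lines in affine simplicial toric varieties]{Lines in affine simplicial toric varieties: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

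\begin{abstract}
We give a short elementary proof of the following theorem of Kaliman. In an affine simplicial toric variety which has dimension at least 4 and is smooth in codimension 2, every isomorphism with nonzero constant Jacobian between infinitesimal neighborhoods of two lines in the regular part extends to an automorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be an affine variety over an algebraically closed field $\bk$ of characteristic zero. A \emph{line} (or smooth polynomial curve) in $Y$ is a closed subvariety isomorphic to $\A^1$. We ask whether an isomorphism between two lines in the regular part $Y_\reg$ is the restriction of an automorphism of $Y$.

For $Y=\A^n$ this is so when $n=2$ \cite{AMo}, \cite{Su} and when $n\geq 4$ \cite{Cr}, \cite{Je} (see also \cite{Ka91}, \cite{Sr}). Feller and van Santen \cite{FS} obtained the same answer for most linear algebraic groups, whereas Arzhantsev and Zaidenberg \cite{AZ} found counterexamples among toric surfaces. The question also makes sense for the $k$th infinitesimal neighborhood of a line, that is, the subscheme defined by the $k$th power of its ideal. Here there is an obstruction, the Jacobian (Definition \ref{d.jac}). Kaliman \cite[Theorem 1.1]{Ka22} proved that it is the only one in the following situation. As in his paper, toric varieties are normal and have no torus factors.

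\begin{thm}[Corollary \ref{c.main}]\label{t.main}
Let $Y$ be an affine simplicial toric variety of dimension $n\geq 4$ which is smooth in codimension 2, and let $\cC_1,\cC_2$ be the $k$th infinitesimal neighborhoods of two lines contained in $Y_\reg$, where $k\geq 1$. Then every isomorphism $\varphi:\cC_1\to\cC_2$ with nonzero constant Jacobian is the restriction of an automorphism of $Y$.
\end{thm}

For $k=1$ the condition on the Jacobian is empty, so all closed embeddings $\A^1\hookrightarrow Y$ with image in $Y_\reg$ are equivalent.

The only earlier proof known to us is that of \cite{Ka22}. For $k=1$ it combines a study of locally nilpotent vector fields on $Y$ with the flexibility of toric varieties \cite{AKuZ} and of their large open subsets \cite{FKZ}, the transversality theorem of \cite{AFKKZ}, and the general projection theorem of \cite{Ka20}. For $k>1$ it invokes the extension theorem of Kaliman and Udumyan \cite[Theorem 6.6]{KaUd} (see also \cite{Ud}), which relies in turn on results about special linear groups over Dedekind domains. We use none of these. After the standard passage from $Y=\A^n/G$ to $\A^n$, we work only with \emph{shears}, the automorphisms which add to one coordinate a polynomial in the others.

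From \cite{Ka22} we keep the plan of lifting the lines to $\A^n$ and changing their coordinates one at a time, which for trivial $G$ is the classical method. Our notion of general position is also modeled on \cite[Lemma 7.1]{Ka22}. The simplification has two sources. First, one observation about pencils (Lemma \ref{l.pencil}) serves both to bring a line into general position and to move two such lines onto each other. Second, on infinitesimal neighborhoods of the line $(t,1,\ldots,1)$ every shear agrees with a $G$-equivariant one, so that $G$ disappears from the infinitesimal problem. What remains is an induction on the order of the kind used by Anick \cite{Ani}, in \cite[Theorem 4.14]{AFKKZ} and in \cite{KaUd}. It rests on elementary matrices and on Anders\'en's decomposition of divergence-free vector fields \cite{And}, and we carry it out in full.

Section 2 sets up the passage to $\A^n$. Section 3 deals with general position and Section 4 with the line $(t,1,\ldots,1)$. Theorem \ref{t.main} is proved in Section 5.

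\section{Affine simplicial toric varieties: preliminaries}

From now on $Y$ is as in Theorem \ref{t.main}. Being simplicial, it is a quotient $\A^n/G$ by a finite subgroup $G$ of the diagonal torus $\G_m^n$ \cite[Example 1.3.20]{CLS}. We choose such a presentation with $|G|$ minimal and use the following notation.

\begin{itemize}
\item[-] $\pi:\A^n\to Y$ is the quotient morphism;
\item[-] $x_1,\ldots,x_n$ are the coordinates and $e_1,\ldots,e_n$ the basis vectors;
\item[-] $\chi_i$ is the character $g=(g_1,\ldots,g_n)\mapsto g_i$ of $G$;
\item[-] $p_i:\A^n\to\A^{n-1}$ forgets $x_i$, and $G$ acts on its target so that $p_i$ is equivariant;
\item[-] a polynomial $q$ has \emph{weight} $\chi$ if $q(gx)=\chi(g)q(x)$ for all $g\in G$.
\end{itemize}

The group $G$ contains no reflections. Indeed, if $g\in G$ had order $d$ and moved only $x_i$, we could replace $x_i$ by $x_i^d$ and $G$ by $G/\langle g\rangle$. By the Chevalley--Shephard--Todd theorem \cite{Ch}, \cite{ST}, a point $\pi(a)$ is smooth if and only if the stabilizer of $a$ is generated by reflections. Hence $\pi^{-1}(Y_\reg)$ is the set of points with trivial stabilizer, and $\pi$ is \'etale on this set. Smoothness in codimension 2 therefore means that
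\begin{equation}\label{eq.three}
\text{every $g\in G\setminus\{1\}$ has at least three entries $g_i\neq 1$.}
\end{equation}

\begin{defi}
(1) A closed subscheme $Z$ of $\A^n$, or of the target of some $p_i$, is \emph{displaced} if $gZ\cap Z=\emptyset$ for all $g\in G\setminus\{1\}$. A \emph{$G$-embedding} is a closed embedding of $\A^1$ with displaced image.

(2) A \emph{shear} is an automorphism $x\mapsto x+q(x)e_i$ of $\A^n$, where the polynomial $q$ does not involve $x_i$. It is a \emph{$G$-shear} if $q$ has weight $\chi_i$. We denote by $E$ the group generated by all $G$-shears.
\end{defi}

Elements of $E$ have Jacobian 1 and commute with $G$. In particular, they descend to $Y$ and take $G$-embeddings to $G$-embeddings.

\begin{lem}\label{l.lift}
For every line $C\subset Y_\reg$ there is a displaced line $\tilde C\subset\A^n$ whose $k$th infinitesimal neighborhood is mapped by $\pi$ isomorphically onto that of $C$.
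\end{lem}

\begin{proof}
In characteristic zero every finite \'etale cover of $\A^1$ is trivial. Thus $\pi^{-1}(C)$ is a disjoint union of copies of $C$, permuted freely by $G$. Let $\tilde C$ be one of them. The claim about neighborhoods holds because $\pi$ is \'etale along $\tilde C$.
\end{proof}

\begin{lem}\label{l.int}
Let $Z$ be displaced and let $\chi$ be a character of $G$. Then every regular function $h$ on $Z$ extends to a polynomial of weight $\chi$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem some polynomial $q$ restricts to $h$ on $Z$ and to $0$ on $gZ$ for all $g\ne1$. Take $\sum_{g\in G}\chi(g)^{-1}q(gx)$.
\end{proof}

\section{General position of lines}

\begin{nota}
Consider the surface $S=G\times\A^2$. To a morphism $f=(f_1,\ldots,f_n):\A^1\to\A^n$ we attach the following regular functions on $S$:
\[
\Delta_lf(g,s,t)=
\begin{cases}
f_l(s)-g_lf_l(t)&\text{if } g\neq1,\\[2pt]
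\bigl(f_l(s)-f_l(t)\bigr)/(s-t)&\text{if } g=1.
\end{cases}
\]
In particular, $\Delta_lf(1,s,s)=f_l'(s)$. For $J\subset\{1,\ldots,n\}$ put
\[
B_J(f)=\{\xi\in S\mid \Delta_lf(\xi)=0\text{ for all } l\notin J\}.
\]
\end{nota}

An injective immersion of $\A^1$ into an affine space is finite and thus a closed embedding. Hence
\begin{equation}\label{eq.proj}
p_i\circ f\text{ is a $G$-embedding if and only if }B_{\{i\}}(f)=\emptyset .
\end{equation}
Since $B_J(f)$ is cut out of a surface by $n-|J|\geq 4-|J|$ equations, one expects its dimension to be at most $|J|-2$. We keep track of the failures of this estimate.

\begin{defi}
A \emph{defect of order $r\geq1$} of $f$ is a pair $(J,W)$, where $|J|=r$ and $W$ is an irreducible closed subset of $B_J(f)$ of dimension $r-1$.
\end{defi}

As $\dim S=2$, only the orders $1,2,3$ can occur.

\begin{lem}\label{l.pencil}
Suppose that $f$ has no defects of order greater than $r$, where $r\geq 1$.

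{\rm (i)} The morphism $f$ has only finitely many defects of order $r$.

{\rm (ii)} Fix an index $l$ and $h\in\bk[t]$, and let $f^\lambda=f+\lambda he_l$. For all but finitely many $\lambda\in\bk$, every defect of $f^\lambda$ of order at least $r$ is a defect of $f$.
\end{lem}

\begin{proof}
Let $r\leq|J|\leq3$ and $l\notin J$. The set $B_{J\cup\{l\}}(f)$ has dimension at most $|J|-1$, because $f$ has no defects of order $|J|+1$. It contains $B_J(f^\lambda)$ for every $\lambda$. So if $(J,W)$ is a defect of some $f^\lambda$, then $W$ is one of the finitely many irreducible components of $B_{J\cup\{l\}}(f)$. Since $n\geq4$, every $J$ with $|J|\le 3$ misses some index $l$, and taking $\lambda=0$ gives (i).

The functions $\Delta_jf^\lambda$ have degree at most one in $\lambda$. Hence a pair $(J,W)$ which is a defect of $f^\lambda$ for two values of $\lambda$ is a defect of $f$. Thus each of the finitely many pairs above that is not a defect of $f$ excludes at most one $\lambda$. This proves (ii) for defects with $l\notin J$. If $l\in J$, then $B_J(f^\lambda)=B_J(f)$ and there is nothing to prove.
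\end{proof}

\begin{lem}\label{l.point}
For every defect $(J,W)$ of a $G$-embedding $f:\A^1\to\A^n$ there are $\xi\in W$, $l\notin J$ and $\alpha\in E$ such that $\Delta_l(\alpha\circ f)(\xi)\neq0$.
\end{lem}

\begin{proof}
Fix $\xi=(g,s,t)\in W$. If $|J|=3$, then $W=\{g\}\times\A^2$ and we take $s\neq t$. The point $a=f(s)$ is displaced. If $a_i=0$, then $p_i(a)$ is displaced too, so by Lemma \ref{l.int} some $G$-shear changes $a_i$ to $1$. Composing $f$ with such shears, and keeping $J$ and $\xi$, we may assume that all $a_i$ are nonzero.

If $s=t$ and $g\neq1$, then $\Delta_lf(\xi)=(1-g_l)a_l$ is nonzero for at least three indices $l$ by \eqref{eq.three}. As $|J|\leq2$ in this case, we are done.

In the remaining cases define a subscheme $T\subset\A^n$ of length two as follows. If $s\neq t$, it consists of the points $a$ and $gf(t)$. If $s=t$ and $g=1$, it is the point $a$ with the tangent vector $f'(s)$. Fix any $l\notin J$. Then $\Delta_lf(\xi)=0$ if and only if $x_l$ is constant on $T$, and we may assume that this is so. In the same way, the $G$-shear $\alpha(x)=x+q(x)e_l$ has the required property if and only if $x_l+q$ is not constant on $T$. So we need a polynomial $q$ of weight $\chi_l$ which does not involve $x_l$ and is not constant on $T$.

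The point $p_l(a)$ is displaced by \eqref{eq.three}. Lemma \ref{l.int} gives a polynomial $\mu$ of weight $\chi_l$, not involving $x_l$, with $\mu(a)=a_l$. It also gives a $G$-invariant polynomial $\rho$ with $\rho\circ f=\id_{\A^1}$, and such a $\rho$ is not constant on $T$. If $\mu$ is not constant on $T$, take $q=\mu$. Otherwise $\mu=x_l=a_l\neq0$ on $T$, and we take
\[
q=\mu\cdot\rho(x_1,\ldots,x_{l-1},\mu,x_{l+1},\ldots,x_n),
\]
which has weight $\chi_l$ and coincides with $a_l\rho$ on $T$.
\end{proof}

\begin{prop}\label{p.general}
For every $G$-embedding $f:\A^1\to\A^n$ there is $\alpha\in E$ such that $\alpha\circ f$ has no defects.
\end{prop}

\begin{proof}
Let $(J,W)$ be a defect of $f$ of the largest order $r$. Take $\xi$, $l$ and $\alpha=\sigma_N\circ\cdots\circ\sigma_1$ from Lemma \ref{l.point}, where $\sigma_j(x)=x+q_j(x)e_{i_j}$ are $G$-shears. Put $\sigma_j^\lambda(x)=x+\lambda q_j(x)e_{i_j}$. The polynomial
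\[
R(\lambda_1,\ldots,\lambda_N)=\Delta_l\bigl(\sigma_N^{\lambda_N}\circ\cdots\circ\sigma_1^{\lambda_1}\circ f\bigr)(\xi)
\]
does not vanish at $(1,\ldots,1)$. Choose values of $\lambda_1,\ldots,\lambda_N$ in turn, so that at each step $R$ stays nonzero as a polynomial in the remaining variables and no new defect of order at least $r$ appears. By Lemma \ref{l.pencil}(ii) this excludes only finitely many values at each step.

The resulting $G$-embedding has lost the defect $(J,W)$ and has gained none of order at least $r$. By Lemma \ref{l.pencil}(i) finitely many repetitions remove all defects of order $r$, and we conclude by induction on $r$.
\end{proof}

\section{Infinitesimal neighborhoods of the standard line}

\begin{nota}
Let $L$ be the image of $\iota(t)=(t,1,\ldots,1)$ and let $\cL$ be its $k$th infinitesimal neighborhood. We use the coordinates $t=x_1$ and $u=(u_2,\ldots,u_n)$, where $u_i=x_i-1$, so that $L$ has the ideal $\fu=(u_2,\ldots,u_n)$. Let $H$ be the group generated by all shears, equivariant or not, which fix $L$ pointwise.
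\end{nota}

\begin{lem}\label{l.forget}
The morphism $\iota$ is a $G$-embedding, and every element of $H$ agrees on $\cL$ with an element of $E$.
\end{lem}

\begin{proof}
At least $n-2$ coordinates are identically $1$ on the line or point $p_i(L)$. By \eqref{eq.three} it is displaced, and hence so is $L$. Given a shear $x+q(x)e_i$ fixing $L$ pointwise, apply Lemma \ref{l.int} to the $k$th infinitesimal neighborhood of $p_i(L)$. We get a polynomial of weight $\chi_i$, not involving $x_i$, which is congruent to $q$ modulo $\fu^k$. This proves the second claim for the generators of $H$. Since they preserve $\cL$, it follows for their products.
\end{proof}

Congruences between polynomial maps are understood coordinatewise. For maps fixing $L$ pointwise, congruence modulo a power of $\fu$ is compatible with composition. We shall repeatedly use that an element of $\fu^m$ does not change modulo $\fu^{m+1}$ when an element of $\fu$ is added to $t$.

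\begin{lem}\label{l.maps}
Let $m\geq1$, $a\in\bk[t]$, and let $\ell$ be a linear form in $u$ over $\bk$. Then $H$ contains

{\rm (a)} the map $(t,A(t)u)$ for every $A\in\SL_{n-1}(\bk[t])$;

{\rm (b)} the map $(t,u+a(t)\ell(u)^mv)$ for every $v\in\bk^{n-1}$ with $\ell(v)=0$;

{\rm (c)} a map congruent to $(t+a(t)\ell(u)^m,u)$ modulo $\fu^{m+1}$.
\end{lem}

\begin{proof}
By the Euclidean algorithm $A$ is a product of elementary matrices, which gives (a). In (b) we may assume $v\ne0$. Conjugation by an element of $\SL_{n-1}(\bk)$ taking $v$ to a basis vector turns the map into a shear.

For (c), let $\sigma$ be a map as in (b) with $v\neq0$. Choose a linear form $\ell_1$ with $\ell_1(v)=1$ and let $\tau=(t+\ell_1(u),u)\in H$. Modulo $\fu^{m+1}$ we have
\[
\tau\circ\sigma\equiv(t+\ell_1+a\ell^m,\ u+a\ell^mv),\qquad
\sigma\circ\tau\equiv(t+\ell_1,\ u+a\ell^mv).
\]
Hence $\tau\circ\sigma\equiv(t+a\ell^m,u)\circ\sigma\circ\tau$, and $\tau\circ\sigma\circ\tau^{-1}\circ\sigma^{-1}$ is the required map.
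\end{proof}

\begin{prop}\label{p.jets}
Let $\theta:\A^n\to\A^n$ be a polynomial map which fixes $L$ pointwise and has Jacobian determinant $1$ modulo $\fu^{k-1}$. Then $\theta$ agrees on $\cL$ with an element of $E$.
\end{prop}

\begin{proof}
By Lemma \ref{l.forget} it is enough to find such an element in $H$. We have $\theta\equiv\id$ modulo $\fu$. Suppose that $\theta\equiv\id$ modulo $\fu^m$, where $1\leq m<k$. It suffices to find $\beta\in H$ with $\beta\equiv\theta$ modulo $\fu^{m+1}$, since we can then replace $\theta$ by $\beta^{-1}\circ\theta$ and $m$ by $m+1$. Write
\[
\theta\equiv(t+P,\ u+Q)\equiv(t,\ u+Q)\circ(t+P,\ u)\pmod{\fu^{m+1}},
\]
where $P$ and the entries of $Q=(Q_2,\ldots,Q_n)$ are forms of degree $m$ in $u$ with coefficients in $\bk[t]$. We treat the two factors separately.

In characteristic zero, powers of linear forms span the forms of any given degree. So $P$ is a sum of terms $a(t)\ell(u)^m$, and the composition of the corresponding maps from Lemma \ref{l.maps}(c) is congruent to $(t+P,u)$.

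Modulo $\fu^m$ we have $\p\theta/\p t\equiv(1,0,\ldots,0)$. With $\p_j=\p/\p u_j$, the assumption on the Jacobian therefore gives
\begin{equation}\label{eq.det}
\det\bigl[\delta_{ij}+\p_jQ_i\bigr]_{i,j=2}^n\equiv1\pmod{\fu^m}.
\end{equation}
For $m=1$ this says that $(t,u+Q)$ is a map as in Lemma \ref{l.maps}(a).

Let $m\geq2$. The terms of degree $m-1$ in \eqref{eq.det} give $\sum_j\p_jQ_j=0$. Put $F_{ij}=(u_jQ_i-u_iQ_j)/(m+n-2)$. Euler's identity yields $Q_i=\sum_j\p_jF_{ij}$, that is,
\[
Q=\sum_{2\le i<j\le n}\bigl((\p_jF_{ij})e_i-(\p_iF_{ij})e_j\bigr).
\]
Write each $F_{ij}$ as a sum of terms $a(t)\ell(u)^{m+1}$. Such a term contributes $(m+1)a\ell^mv$ to $Q$, where $v=\ell(e_j)e_i-\ell(e_i)e_j$ satisfies $\ell(v)=0$. The composition of the corresponding maps from Lemma \ref{l.maps}(b) is congruent to $(t,u+Q)$ modulo $\fu^{2m-1}$, and hence modulo $\fu^{m+1}$.
\end{proof}

\section{Extension theorems for affine simplicial toric varieties}

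\begin{thm}\label{t.lines}
For any two $G$-embeddings $f,\hat f:\A^1\to\A^n$ there is $\alpha\in E$ such that $\alpha\circ f=\hat f$.
\end{thm}

\begin{proof}
By Proposition \ref{p.general} we may assume that $f$ and $\hat f$ have no defects. Fix $i$ and replace both $f_i$ and $\hat f_i$ by the same polynomial
\[
f_i+\lambda(\hat f_i-f_i)=\hat f_i+(1-\lambda)(f_i-\hat f_i).
\]
By \eqref{eq.proj} the morphisms $p_i\circ f$ and $p_i\circ\hat f$ are $G$-embeddings, so by Lemma \ref{l.int} each of the two replacements is made by a $G$-shear. By Lemma \ref{l.pencil}(ii) with $r=1$ we can choose $\lambda$ so that neither of the new embeddings has defects. After this has been done for $i=1,\ldots,n$, the two embeddings coincide.
\end{proof}

\begin{defi}\label{d.jac}
Let $\varphi:\cC_1\to\cC_2$ be an isomorphism of the $k$th infinitesimal neighborhoods of lines $C_1,C_2\subset Y_\reg$. By Lemma \ref{l.lift} it lifts to an isomorphism of the $k$th infinitesimal neighborhoods of displaced lines $\tilde C_1,\tilde C_2\subset\A^n$. This lift is the restriction of a polynomial map $F:\A^n\to\A^n$, unique modulo $I^k$, where $I$ is the ideal of $\tilde C_1$. The \emph{Jacobian} $\Jac\varphi$ is the class of $\det[\p F_i/\p x_j]$ modulo $I^{k-1}$. Another choice of $\tilde C_1$ and $\tilde C_2$ composes $F$ with elements of $G$, so it does not affect whether $\Jac\varphi$ is the class of a nonzero constant.
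\end{defi}

When $G\subset\SL_n(\bk)$, the form $dx_1\wedge\cdots\wedge dx_n$ descends to a volume form $\omega$ on $Y_\reg$, and $\Jac\varphi=\varphi^*\omega/\omega$. In \cite[Definition 7.4]{Ka22} the Jacobian is written in coordinates $(t,u)$ along the two lines, with $\varphi$ preserving $t$, as $\det[\p\varphi^*u_i/\p u_j]$. This is the same ratio when the coordinates are normalized by $\omega=dt\wedge du_2\wedge\cdots\wedge du_n$ on the $(k-1)$st neighborhoods. We assume neither that $G\subset\SL_n(\bk)$ nor that $\varphi$ preserves $t$.

\begin{cor}\label{c.main}
If $\Jac\varphi$ is a nonzero constant, then $\varphi$ is the restriction of an automorphism of $Y$.
\end{cor}

\begin{proof}
Let $\tilde C_1$ and $F$ be as in Definition \ref{d.jac}, and let $\Jac\varphi$ be the class of $c\in\bk^*$. The linear map $D=\operatorname{diag}(c,1,\ldots,1)$ commutes with $G$. Choose an isomorphism $f:\A^1\to\tilde C_1$. Then $f$, $D^{-1}\circ F\circ f$ and $\iota$ are $G$-embeddings, so Theorem \ref{t.lines} gives $\alpha_1,\alpha_2\in E$ with
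\[
\alpha_1\circ\iota=f,\qquad \alpha_2\circ\iota=D^{-1}\circ F\circ f .
\]
The map $\theta=\alpha_2^{-1}\circ D^{-1}\circ F\circ\alpha_1$ fixes $L$ pointwise and has Jacobian determinant $1$ modulo $\fu^{k-1}$. By Proposition \ref{p.jets} it agrees on $\cL$ with some $\beta\in E$. Hence the automorphism $D\circ\alpha_2\circ\beta\circ\alpha_1^{-1}$ agrees with $F$ on the $k$th infinitesimal neighborhood of $\tilde C_1$. It commutes with $G$, and the automorphism it induces on $Y$ extends $\varphi$.
\end{proof}

\begin{rem}
(1) The condition on the Jacobian is necessary. The form $(dx_1\wedge\cdots\wedge dx_n)^{\otimes|G|}$ descends to $Y_\reg$, and an automorphism of $Y$ multiplies it by an invertible function, which must be constant. So if $\varphi$ extends, then $(\Jac\varphi)^{|G|}$ is a nonzero constant. Since $C_1$ is connected, the same holds for $\Jac\varphi$.

(2) The case $k=1$ carries over to the product of $Y$ with a torus, as in \cite[Theorem 7.3]{Ka22}. A line projects to a point of the torus, so after a translation the two lines lie in the same copy of $Y$.
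\end{rem}

\begin{thebibliography}{AFKKZ}

\bibitem[AMo]{AMo} S.~Abhyankar, T.-T.~Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem[And]{And} E.~Anders\'en, \emph{Volume-preserving automorphisms of $\mathbb{C}^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem[Ani]{Ani} D.~J.~Anick, \emph{Limits of tame automorphisms of $k[x_1,\ldots,x_N]$}, J. Algebra \textbf{82} (1983), 459--468.

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[AKuZ]{AKuZ} I.~Arzhantsev, K.~Kuyumzhiyan, M.~Zaidenberg, \emph{Flag varieties, toric varieties, and suspensions: three instances of infinite transitivity}, Sb. Math. \textbf{203} (2012), 923--949.

\bibitem[AZ]{AZ} I.~Arzhantsev, M.~Zaidenberg, \emph{Acyclic curves and group actions on affine toric surfaces}, Affine algebraic geometry, World Sci. Publ., 2013, 1--41.

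\bibitem[Ch]{Ch} C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[Cr]{Cr} P.~C.~Craighero, \emph{A result on $m$-flats in $\A^n_k$}, Rend. Sem. Mat. Univ. Padova \textbf{75} (1986), 39--46.

\bibitem[FS]{FS} P.~Feller, I.~van Santen, \emph{Uniqueness of embeddings of the affine line into algebraic groups}, J. Algebraic Geom. \textbf{28} (2019), 649--698.

\bibitem[FKZ]{FKZ} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{A Gromov--Winkelmann type theorem for flexible varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 2483--2510.

\bibitem[Je]{Je} Z.~Jelonek, \emph{The extension of regular and rational embeddings}, Math. Ann. \textbf{277} (1987), 113--120.

\bibitem[Ka91]{Ka91} S.~Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. \textbf{113} (1991), 325--334.

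\bibitem[Ka20]{Ka20} S.~Kaliman, \emph{Extensions of isomorphisms of subvarieties in flexible varieties}, Transform. Groups \textbf{25} (2020), 517--575.

\bibitem[Ka22]{Ka22} S.~Kaliman, \emph{Lines in affine toric varieties}, Israel J. Math. \textbf{250} (2022); arXiv:2102.07170. Statement numbers refer to the arXiv text.

\bibitem[KaUd]{KaUd} S.~Kaliman, D.~Udumyan, \emph{On automorphisms of flexible varieties}, arXiv:2008.02221.

\bibitem[ST]{ST} G.~C.~Shephard, J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem[Sr]{Sr} V.~Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. \textbf{289} (1991), 125--132.

\bibitem[Su]{Su} M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\mathbb{C}^2$}, J. Math. Soc. Japan \textbf{26} (1974), 241--257.

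\bibitem[Ud]{Ud} D.~Udumyan, \emph{Extension problem for flexible varieties}, PhD thesis, University of Miami, 2019.

\end{thebibliography}

\end{document}
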